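\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\C{{\mathbf C}}
\def\cJ{\mathcal{J}}
\def\cO{\mathcal{O}}
\def\frb{\mathfrak{b}}
\def\frm{\mathfrak{m}}
\def\frn{\mathfrak{n}}
\def\tnu{\widetilde{\nu}}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Teissier's inequality in positive characteristic]
{$F$-pure thresholds of hyperplane sections:
Teissier's inequality in positive characteristic}
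\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a version in characteristic $p>0$ of Teissier's conjecture on hyperplane
sections. If a power series $f$ has finite Milnor number $\mu$ and gradient
{\L}ojasiewicz exponent $\theta$, and $H$ is a smooth hypersurface, then the
$F$-pure thresholds satisfy
$\fpt(f)\geq\min\{1,\fpt(f\vert_H)+\frac{1}{\theta+1}-\epsilon\}$, where
$\epsilon=\frac{1}{p-1}\big(1+\frac{\mu}{\theta+1}\big)$. An error of order $1/p$
cannot be avoided. No homogeneity, resolution of singularities, or lifting to
characteristic $0$ is assumed. We also obtain a strengthening of the restriction
theorem for test ideals, an effective criterion for strong $F$-regularity, and a
bound in the opposite direction in terms of the smallest polar quotient. The proof
treats multiplication by an equation of $H$ as a semilinear operator on a twisted
Brieskorn lattice, and bounds its slopes by a $p$-curvature computation.
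\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a perfect field of characteristic $p>0$, let $R=k[[x_1,\ldots,x_n]]$, and
let $\frm$ be the maximal ideal of $R$. For $f\in\frm$ and a power $q$ of $p$, we write
$\nu_q(f)$ for the largest $a$ such that $f^a\notin\frm^{[q]}=(x_1^q,\ldots,x_n^q)$, and
we put $\nu(f)=\nu_p(f)$. The \emph{$F$-pure threshold} of $f$, introduced by Takagi and
Watanabe \cite{TW}, is $\fpt(f)=\lim_{q\to\infty}\nu_q(f)/q$. It plays the role in
positive characteristic that the log canonical threshold plays over $\C$. Upper bounds
for it come from valuations. Lower bounds are harder to obtain, since one has to show
that certain coefficients of high powers of $f$ do not vanish.

This paper gives lower bounds when $f\in\frm^2$ has finite Milnor number
$\mu(f)=\dim_kR/J_f$, where $J_f$ is generated by the partial derivatives of $f$. They
involve Teissier's invariant \cite{Teissier2}
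\begin{equation}\label{eq_theta}
\theta(f)=\min\big\{a/b\mid a,b\in\Z_{>0},\ \frm^a\subseteq\overline{J_f^b}\big\},
\end{equation}
where the bar denotes integral closure. Over $\C$, Teissier conjectured in
\cite{Teissier3} that the minimal exponent of $f$ exceeds that of its restriction to a
smooth hypersurface by at least $\frac{1}{\theta(f)+1}$. Loeser \cite{Loeser} proved this
with $\theta(f)$ rounded up, Elduque and Musta\c{t}\u{a} \cite{EM} proved the statement
for log canonical thresholds, and Dirks and Musta\c{t}\u{a} \cite{DM} proved the
conjecture. These proofs rest on Varchenko's theorem on the constancy of the spectrum in
$\mu$-constant families, hence on Hodge theory, and they leave open what happens in
positive characteristic. The literal analogue for $F$-pure thresholds is false: for
$x_1^3+x_2^3$ it fails by at least $\frac{1}{3p}$ for infinitely many $p$ (see
Example~\ref{eg_diagonal}). Our main result is that it holds up to an explicit error of
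this order.

\begin{thm}\label{thm_main}
Let $n\geq 2$, let $f\in\frm^2$ have finite Milnor number $\mu$, and put
$\theta=\theta(f)$. For every smooth hypersurface $H$ in ${\rm Spec}(R)$ with
$f\vert_H\neq 0$, we have
\begin{equation}\label{eq_main_nu}
\nu(f)\geq\min\left\{p-1,\ \nu(f\vert_H)+\frac{p-1-\mu}{\theta+1}\right\}.
\end{equation}
Moreover, the inequality
\begin{equation}\label{eq_main_fpt}
\fpt(f)\geq\min\left\{1,\ \fpt(f\vert_H)+\frac{1}{\theta+1}-\epsilon\right\}
\end{equation}
holds with $\epsilon=\frac{1}{p-1}\big(1+\frac{\mu}{\theta+1}\big)$, and also with
$\epsilon=2(p-1)^{-1/n}$, which does not depend on $f$.
\end{thm}

Restricting along a flag gives a bound that only involves Jacobian ideals.

\begin{cor}\label{cor_main}
Let $f\in\frm^2$ have finite Milnor number. For $1\leq i\leq n$, let $\mu_i$ be the Milnor
number of $f(x_1,\ldots,x_i,0,\ldots,0)\in k[[x_1,\ldots,x_i]]$, and when this is finite,
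let $\theta_i$ be the corresponding invariant \eqref{eq_theta}. If
$$\Lambda=\sum_{i\,:\,\mu_i<p}\ \frac{1}{\theta_i+1}\left(1-\frac{\mu_i}{p-1}\right),$$
then $\fpt(f)\geq\min\{1,\Lambda\}$. If $\Lambda\geq 1$, then $R/(f)$ is strongly
$F$-regular.
\end{cor}

Earlier results in this direction are of two kinds. If $f$ is the reduction of a fixed
polynomial in characteristic $0$, then $\fpt(f)$ tends to the log canonical threshold as
$p\to\infty$, by the work of Hara and Yoshida \cite{HY}, and the difference is $O(1/p)$ by
\cite{BHMM}. Together with \cite{EM}, this gives an inequality like \eqref{eq_main_fpt}
outside an unspecified set of bad reductions, which depends on a log resolution in
characteristic $0$. It does not apply to a given singularity at a given prime.

For a given prime, Bhatt and Singh \cite{BS} treated smooth Calabi-Yau hypersurfaces, and
Hern\'andez, N\'u\~nez-Betancourt, Witt, and Zhang \cite{HNWZ} treated weighted homogeneous
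isolated singularities. Svoray \cite{Svoray} has recently obtained bounds for
semi-quasi-homogeneous singularities and for plane curves. The arguments in \cite{BS} and
\cite{HNWZ} differentiate the relation $f^{\nu(f)+1}\in\frm^{[p]}$, as in Fedder's paper
\cite{Fedder}, and then use the grading to compare degrees. Theorem~\ref{thm_main} and
Corollary~\ref{cor_main} require no condition on the shape of $f$ or on the number of
variables.

Our method applies to all the test ideals $\tau(f^{a/p})$. The restriction theorem in
\cite{HY} says that $\tau\big((f\vert_H)^c\big)\subseteq\tau(f^c)\cdot\cO_H$, and we show
that the exponent on the right can be increased.

\begin{thm}\label{thm_test}
In the setting of Theorem~\ref{thm_main}, if $a$ and $j$ are nonnegative integers with
$j\leq\big\lceil\frac{p-1-\mu}{\theta+1}\big\rceil$ and $a+j\leq p-1$, then
$$\tau\big((f\vert_H)^{a/p}\big)\subseteq\tau\big(f^{(a+j)/p}\big)\cdot\cO_H.$$
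\end{thm}

Letting $p$ go to infinity, we get a similar inclusion for multiplier ideals over $\C$,
which contains the main result of \cite{EM} (see Corollary~\ref{cor_char0}).

The place of the grading is taken by the following division theorem. We write $z=x_n$,
$\partial_i=\partial/\partial x_i$, and $f_i=\partial_i(f)$, and we assume that $H$ is
defined by $z$. If both $\mu(f)$ and $\mu(f\vert_H)$ are finite, then $f_1,\ldots,f_{n-1}$
define the \emph{polar curve} of $f$ with respect to $z$. Each branch of this curve
determines a valuation $v$, and the numbers $v(f_n)/v(z)$ are the \emph{polar quotients}.
They lie in $(0,\theta(f)]$, and we denote the smallest one by $\eta$. Given a variable $h$
and a parameter $s$, we consider the operators
\begin{equation}\label{eq_operators}
D_i=h\partial_i+f_i\quad(1\leq i\leq n-1),\qquad \nabla=h\partial_n+f_n,\qquad
D_n=z\nabla+sh.
\end{equation}

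\begin{thm}\label{thm_division}
Suppose that $f\in\frm^2$ and that $\mu=\mu(f)$ and $\mu'=\mu(f\vert_H)$ are finite. Let
$s\in k$, $u\in R$, and $m\in\Z_{\geq 0}$. Modulo $\sum_{i=1}^nD_i\big(R[[h]]\big)$, the
following hold for every $j\in\Z_{\geq 0}$:
\begin{enumerate}
\item[i)] If $j\leq\big\lceil\frac{m-\mu}{\theta(f)+1}\big\rceil$, then
$z^mu\in h^jR[[h]]$.
\item[ii)] If $j\leq\big\lceil\frac{\eta(m-\mu')}{\eta+1}\big\rceil$, then
$\nabla^m(u)\in h^jR[[h]]$.
\end{enumerate}
\end{thm}

In order to prove this, we let $s$ be a variable. The common cokernel of the $D_i$ is then
a free module of rank $\mu+\mu'$, a Brieskorn lattice twisted by $z^s$. Multiplication by
$z$ acts on it semilinearly, with respect to the shift $s\mapsto s+1$, as in the algebraic
Mellin transform of Loeser and Sabbah \cite{LS}. In characteristic $p$ the shift has order
$p$, and the $p$-curvature shows that the $p$-th power of our operator is governed by the
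polar curve. This gives the theorem up to an unspecified constant. We determine the
constant by a form of Katz's sharp slope estimate for $F$-crystals \cite{Katz}.

The second half of Theorem~\ref{thm_division} leads to an inequality in the other
direction. Over $\C$, an upper bound of this type is due to Loeser \cite{Loeser}.

\begin{thm}\label{thm_upper}
In the setting of Theorem~\ref{thm_division}, if $n\geq 2$, then
$$\fpt(f)\leq\fpt(f\vert_H)+\frac{1}{\eta+1}+\frac{\mu'+1}{p}.$$
\end{thm}

We do not claim that the constants in the error terms are optimal; for weighted homogeneous
polynomials, the one in \cite{HNWZ} only depends on $n$. In particular, for $p\leq\mu+1$
the inequality \eqref{eq_main_nu} gives nothing beyond $\nu(f)\geq\nu(f\vert_H)$. For such
primes we can only prove a bound with $\theta+1$ replaced by $2\theta$ (see
Proposition~\ref{prop_small}). Our results also do not settle the conjecture in
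\cite{Svoray}, which predicts a lower bound for $\fpt(f)$ in terms of $n$, $p$, and $\mu$
alone.

Section 2 expresses $\nu(f)$ through the degree of an exponential of $f$ modulo
$\frm^{[p]}$. Section 3 contains the slope estimate, and Section 4 the proof of
Theorem~\ref{thm_division}. The lower bounds and their consequences are proved in Section 5,
and the upper bound in Section 6.

\section{$F$-pure thresholds and exponentials}

We keep the notation in the Introduction. We put $S=k[[x_1,\ldots,x_{n-1}]]=R/(z)$, with
maximal ideal $\frn$, and $g=f\vert_H\in S$. The case $n=1$ is allowed: then $S=k$, $g=0$,
$\mu(g)=1$, and $\nu(g)=0$. For an ideal $I$ and a power $q$ of $p$, we denote by $I^{[q]}$
the ideal generated by the $q$-th powers of the elements of $I$.

For every nonzero $f\in\frm$, we have $\nu(f)\leq p-1$ and
\begin{equation}\label{eq_nu_fpt}
\frac{\nu(f)}{p-1}\leq\fpt(f)\leq\frac{\nu(f)+1}{p}.
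\end{equation}
These inequalities are standard. Indeed, let $\nu=\nu(f)$. The second one follows by taking
$q$-th powers in $f^{\nu+1}\in\frm^{[p]}$. For the first one, the flatness of Frobenius gives
$(\frm^{[pq]}:f^{\nu q})=(\frm^{[p]}:f^{\nu})^{[q]}\subseteq\frm^{[q]}$, so that
$\nu_{pq}(f)\geq\nu q+\nu_q(f)$, and thus $\nu_q(f)\geq\nu(q-1)/(p-1)$.

We will use the following description of test ideals: for $a\in\Z_{\geq 0}$, the ideal
$\tau(f^{a/p})$ is the smallest ideal $I$ such that $f^a\in I^{[p]}$ (see
\cite[Lemma~2.1]{BMS}).

We refer to \cite{HS} for the basic properties of integral closure. If $f\in\frm^2$ has
finite Milnor number, then the minimum in \eqref{eq_theta} exists: it is the maximum of
$v(J_f)/v(\frm)$ over the Rees valuations $v$ of $J_f$. In particular, $\theta(f)\geq 1$.
Since $J_f$ is generated by a regular sequence, its Hilbert-Samuel multiplicity is $\mu(f)$.
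Comparing multiplicities in \eqref{eq_theta}, we get
\begin{equation}\label{eq_mu_theta}
\mu(f)\leq\theta(f)^n.
\end{equation}

Let $\lambda$ be a variable. Every derivation of $R$ preserves $\frm^{[p]}$, hence it acts
coefficientwise on $(R/\frm^{[p]})[\lambda]$. The next lemma provides a substitute for
$e^{\lambda f}$.

\begin{lem}\label{lem_exp}
For every $f\in\frm^2$, there is a unique $E_f\in(R/\frm^{[p]})[\lambda]$ that is congruent
to $1$ modulo $\frm$ and satisfies $\partial_i(E_f)=\lambda f_iE_f$ for $1\leq i\leq n$. For
$a\leq p-1$, the coefficient of $\lambda^a$ in $E_f$ is $f^a/a!$.
\end{lem}

\begin{proof}
Modulo $\frm^{[p]}$, we can write $f$ as a finite sum of terms $y=cx^{\beta}$, with $c\in k$
and $|\beta|\geq 2$. For such a term, let $e_y=\sum_{a=0}^{p-1}\lambda^ay^a/a!$. We have
$$\lambda\partial_i(y)e_y-\partial_i(e_y)=\lambda^py^{p-1}\partial_i(y)/(p-1)!.$$
If $\beta_i>0$, then $y^{p-1}\partial_i(y)$ is a scalar multiple of $x^{p\beta}/x_i$, which
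lies in $\frm^{[p]}$ because $|\beta|\geq 2$. The right-hand side is therefore always $0$,
and the product of the $e_y$ satisfies the required equations. Its coefficients in degree
$\leq p-1$ are given by the multinomial formula.

An element congruent to $1$ modulo $\frm$ is invertible. The quotient of two solutions is
killed by all $\partial_i$, hence it lies in $k[\lambda]$, and being congruent to $1$ modulo
$\frm$, it is equal to $1$.
\end{proof}

\begin{lem}\label{lem_truncated}
Let $\delta$ be a derivation of $R$ and $\frb$ an ideal such that
$\delta(\frb)\subseteq\frb$. If $f^a\in\frb$, where $1\leq a\leq p-1$, then
$E=\sum_{i=0}^{a-1}\lambda^if^i/i!$ satisfies $\delta(E)=\lambda\delta(f)E$ in
$(R/\frb)[\lambda]$.
\end{lem}

\begin{proof}
We have $\lambda\delta(f)E-\delta(E)=\lambda^a\delta(f^a)/a!$.
\end{proof}

For $f\in\frm^2$, we put
$$\tnu(f)=\deg_{\lambda}(E_f).$$
By uniqueness, $E_f$ does not depend on the coordinates, and its image modulo $z$ is $E_g$.
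In particular, $\tnu(f)\geq\tnu(g)$. We also have
\begin{equation}\label{eq_nu_tnu}
\nu(f)=\min\{\tnu(f),p-1\}.
\end{equation}
Indeed, if $\nu(f)=p-1$, then the coefficient of $\lambda^{p-1}$ in $E_f$ is nonzero. If
$\nu(f)\leq p-2$, then $E_f=\sum_{i\leq\nu(f)}\lambda^if^i/i!$ by
Lemma~\ref{lem_truncated} and uniqueness.

\begin{eg}\label{eg_diagonal}
If $f=x_1^{d_1}+\ldots+x_n^{d_n}$, with all $d_i\geq 2$, then the proof of
Lemma~\ref{lem_exp} gives
$$\tnu(f)=\sum_{i=1}^n\left\lfloor\frac{p-1}{d_i}\right\rfloor.$$
Consider $f=x_1^d+x_2^d$, with $d\geq 3$ and $p\equiv-1\pmod d$. We have $\theta(f)=d-1$ and
$\fpt(g)=\frac{1}{d}$, while $\nu(f)\leq\frac{2(p+1)}{d}-2$. It follows from
\eqref{eq_nu_fpt} that
$$\fpt(f)\leq\fpt(g)+\frac{1}{\theta(f)+1}-\frac{d-2}{dp}.$$
\end{eg}

\section{A slope estimate for semilinear maps}

Let $K$ be a field and $\sigma$ an automorphism of $K$. We extend $\sigma$ to $K[[h]]$
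coefficientwise, so that $\sigma(h)=h$. An additive endomorphism $\varphi$ of a
$K[[h]]$-module is \emph{$\sigma$-linear} if $\varphi(cy)=\sigma(c)\varphi(y)$ for all
$c\in K[[h]]$ and all $y$. Since $\sigma$ is bijective, such a map takes submodules to
submodules.

The following is the analogue over $K[[h]]$ of Katz's sharp slope estimate
\cite[Section~1.5]{Katz}. We include a proof. The rational slope is handled by adjoining a
root of $h$; a cyclic cover is used for a similar purpose in \cite{EM} and \cite{DM}.

\begin{prop}\label{prop_slope}
Let $M$ be a free $K[[h]]$-module of finite rank and $\varphi$ a $\sigma$-linear
endomorphism of $M$. Let $\rho=\dim_K\big((\varphi(M)+hM)/hM\big)$ and
$\gamma\in\Q\cap(0,1]$. If there is $C$ such that
$\varphi^m(M)\subseteq h^{\lceil\gamma m-C\rceil}M$ inside $M[1/h]$ for all $m\geq 0$, then
$$\varphi^m(M)\subseteq h^{\lceil\gamma(m-\rho)\rceil}M\quad\text{for all}\quad m\geq 0.$$
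\end{prop}

\begin{proof}
Write $\gamma=a/b$, for positive integers $a\leq b$. Let $t$ be such that $t^b=h$, put
$\sigma(t)=t$, and extend $\varphi$ semilinearly to $N=M\otimes_{K[[h]]}K[[t]]$ and to
$N[1/t]$. Consider
$$\Phi=t^{-a}\varphi,\qquad N_1=N+\Phi(N),\qquad N'=\sum_{m\geq 0}\Phi^m(N).$$
By hypothesis, there is $e\geq 0$ such that $t^eN'\subseteq N$, and we choose the smallest
such $e$. In particular, $N'$ is finitely generated. We will show that
\begin{equation}\label{eq_length}
e\leq\ell(N_1/N)\leq a\rho,
\end{equation}
where $\ell$ denotes length over $K[[t]]$. This implies
$\varphi^m(N)\subseteq t^{am}N'\subseteq t^{a(m-\rho)}N$, which gives the assertion in the
proposition.

There is a direct summand $M_0$ of $M$, of rank $\rho$, such that
$\varphi(M)\subseteq M_0+hM$. If $N_0=M_0\otimes_{K[[h]]} K[[t]]$, then
$N_1\subseteq t^{-a}N_0+N$, since $a\leq b$. This proves the second inequality in
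\eqref{eq_length}.

For a submodule $N''$ with $N\subseteq N''\subseteq N'$ and for $j\geq 0$, let $U_j(N'')$ be
the image of $N'\cap t^{-j}N''$ in the $K$-vector space $U=N'/tN'$. Multiplication by $t^j$
induces an isomorphism
\begin{equation}\label{eq_graded}
U/U_j(N'')\simeq t^j(N'/N'')\big/t^{j+1}(N'/N'').
\end{equation}
Therefore $\ell(N'/N'')=\sum_{j\geq 0}\codim U_j(N'')$, and we get
$$\ell(N_1/N)=\sum_{j\geq 0}\big(\dim U_j(N_1)-\dim U_j(N)\big).$$
The map $\Phi$ acts on $U$, and we have
$U_j(N)+\Phi\big(U_j(N)\big)\subseteq U_j(N_1)$.

Suppose now that $0\leq j<e$. It follows from \eqref{eq_graded} and Nakayama's lemma that
$U_j(N)\neq U$. On the other hand, $U_j(N)$ contains the image of $N$, whose iterates under
$\Phi$ span $U$. Hence $U_j(N)$ is not preserved by $\Phi$, and so $U_j(N)\neq U_j(N_1)$.
Each of these $e$ values of $j$ contributes at least $1$ to the above sum, and this proves
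the first inequality in \eqref{eq_length}.
\end{proof}

\section{Twisted Brieskorn lattices and polar curves}

In this section we prove Theorem~\ref{thm_division}. We thus assume that $f\in\frm^2$ and
that $\mu=\mu(f)$ and $\mu'=\mu(g)$ are finite, and we write $\theta=\theta(f)$.

Let $\Gamma=R/(f_1,\ldots,f_{n-1})$. We have $\dim_k\Gamma/(z)=\mu'$ and
$\dim_k\Gamma/(f_n)=\mu$. It follows that $\Gamma$ is Cohen-Macaulay of dimension $1$ and
that $z$ and $f_n$ are nonzerodivisors on $\Gamma$. If we put $w=zf_n$, then
$f_1,\ldots,f_{n-1},w$ is a regular sequence, and the ring $Q=\Gamma/(w)$ satisfies
\begin{equation}\label{eq_ranks}
\dim_kQ=\mu+\mu',\qquad\dim_k(zQ)=\mu,\qquad\dim_k(f_nQ)=\mu'.
\end{equation}

For every minimal prime $\mathfrak p$ of $\Gamma$, the normalization of
$\Gamma/\mathfrak p$ is a DVR. If $v$ is its valuation, then it follows from
\eqref{eq_theta} that
$$0<v(f_n)=v(J_f)\leq\theta\cdot v(\frm)\leq\theta\cdot v(z).$$
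This shows that the polar quotients lie in $(0,\theta]$. For every such $v$, we thus have
\begin{equation}\label{eq_valuations}
v(z)\geq\frac{1}{\theta+1}\,v(w)\qquad\text{and}\qquad
v(f_n)\geq\frac{\eta}{\eta+1}\,v(w).
\end{equation}

\begin{lem}\label{lem_polar}
Let $(y,\gamma)$ be one of the pairs $\big(z,\frac{1}{\theta+1}\big)$ and
$\big(f_n,\frac{\eta}{\eta+1}\big)$, and write $\gamma=a/b$, for positive integers $a$ and
$b$. There is an integer $c\geq 0$ such that $y^{bl}\in w^{a(l-c)}\Gamma$ for all $l\geq c$.
\end{lem}

\begin{proof}
Integral dependence over an ideal can be checked modulo the minimal primes, and then in the
normalizations. It follows from \eqref{eq_valuations} that $y^b$ is integral over the ideal
$w^a\Gamma$. Therefore $w^a\Gamma$ is a reduction of $\mathfrak a=(y^b,w^a)\Gamma$, that is,
there is $c$ such that $\mathfrak a^l=w^{a(l-c)}\mathfrak a^c$ for all $l\geq c$.
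\end{proof}

We now let $s$ be a variable and put
$$A=k[s][[h]]\qquad\text{and}\qquad P=R[s][[h]].$$
The formulas in \eqref{eq_operators} define $A$-linear operators on $P$. Since
$\partial_i(f_j)=\partial_j(f_i)$, the operators $D_1,\ldots,D_{n-1},\nabla$ commute with
each other. Moreover, $z$ commutes with $D_1,\ldots,D_{n-1}$, and $[\nabla,z]=h$. It follows
that $D_1,\ldots,D_n$ commute with each other, and by induction on $m$, that
\begin{equation}\label{eq_falling}
z^m\nabla^m=\prod_{i=0}^{m-1}(z\nabla-ih)=\prod_{i=0}^{m-1}\big(D_n-(s+i)h\big).
\end{equation}
The \emph{twisted Brieskorn lattice} is the $A$-module
$$M=P\Big/\sum_{i=1}^nD_i(P).$$

\begin{lem}\label{lem_free}
The $A$-module $M$ is free of rank $\mu+\mu'$, and $M/hM=Q[s]$.
\end{lem}

\begin{proof}
Modulo $h$, the operators $D_1,\ldots,D_n$ are given by multiplication by
$f_1,\ldots,f_{n-1},w$. This gives the second assertion. Let $W\subseteq R$ be a
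$k$-subspace that maps isomorphically onto $Q$, and let $K_{\bullet}$ be the Koszul complex
of the commuting operators $D_1,\ldots,D_n$ on $P$, so that $H_0(K_{\bullet})=M$. We view the
inclusion $W[s][[h]]\subseteq P=K_0$ as a morphism of complexes $W[s][[h]]\to K_{\bullet}$.
Modulo $h$ this is a quasi-isomorphism, since $f_1,\ldots,f_{n-1},w$ is a regular sequence in
$R[s]$.

Its cone is thus a complex of $h$-adically complete modules without $h$-torsion, which is
exact modulo $h$. Such a complex is exact: every cycle is the sum of a boundary and of $h$
times a cycle, and we can iterate this and pass to the limit. We conclude that
$M\simeq W[s][[h]]$.
\end{proof}

Let $\sigma$ be the automorphism of $A$ and of $P$ given by the substitution
$s\mapsto s+1$, and consider the operators
$$\varphi=z\sigma\qquad\text{and}\qquad\psi=\nabla\sigma^{-1}$$
on $P$. They commute with $D_1,\ldots,D_{n-1}$. They also commute with $D_n$, because
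$$D_nz=z(D_n+h),\qquad D_n\nabla=\nabla(D_n-h),\qquad
\sigma^{\pm 1}D_n=(D_n\pm h)\sigma^{\pm 1}.$$
We thus get a $\sigma$-linear endomorphism $\varphi$ and a $\sigma^{-1}$-linear endomorphism
$\psi$ of $M$.

The characteristic has played no role so far in this section. Note now that for every
$u\in R$, multiplication by $u^p$ commutes with all the $D_i$. We can therefore make $M$ an
$R$-module by putting $u*y=u^py$, and this structure commutes with the action of $A$.

\begin{lem}\label{lem_curvature}
With the above notation, the following hold:
\begin{enumerate}
\item[i)] We have $f_i*M=0$ for $i\leq n-1$, hence $M$ is a $\Gamma$-module.
\item[ii)] We have $w*M\subseteq h^pM$.
\item[iii)] For every $y\in M$, we have $\varphi^p(y)=z*y$ and $\psi^p(y)=f_n*y$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\delta$ is a derivation of a commutative ring of characteristic $p$ and $u$ is an element
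of this ring, then Jacobson's formula gives the equality of operators
$(\delta+u)^p=\delta^p+u^p+\delta^{p-1}(u)$. Since $\partial_i^p=0$, we obtain
$$(h\partial_i+f_i)^p=f_i^p+h^{p-1}\partial_i^p(f)=f_i^p
\quad\text{for}\quad 1\leq i\leq n.$$
For $i\leq n-1$, this says that $f_i^p=D_i^p$, which gives i). For $i=n$, it says that
$\nabla^p=f_n^p$. Since $\sigma$ commutes with $z$ and $\nabla$, and $\sigma^p$ is the
identity, we get iii). Finally, by \eqref{eq_falling}, the operator $w^p=z^p\nabla^p$ acts on
$M$ as multiplication by $(-h)^p\prod_{i=0}^{p-1}(s+i)$, and this gives ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_division}]
Let $\gamma=\frac{1}{\theta+1}=a/b$. It follows from Lemmas~\ref{lem_polar} and
\ref{lem_curvature} that for all $l\geq c$ we have
$$\varphi^{pbl}(M)=z^{bl}*M\subseteq w^{a(l-c)}*M\subseteq h^{pa(l-c)}M.$$
Since $\varphi^m(M)\subseteq\varphi^{pbl}(M)$ for $l=\lfloor m/pb\rfloor$, there is $C$ such
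that $\varphi^m(M)\subseteq h^{\lceil\gamma m-C\rceil}M$ for all $m\geq 0$.

Let $K=k(s)$, with the automorphism $\sigma$, and extend $\varphi$ semilinearly to
$M_K=M\otimes_AK[[h]]$. The map induced by $\varphi$ on $M_K/hM_K=Q\otimes_kK$ has image
$zQ\otimes_kK$, which has dimension $\mu$ by \eqref{eq_ranks}. We deduce from
Proposition~\ref{prop_slope} that $\varphi^m(M_K)\subseteq h^jM_K$ whenever
$0\leq j\leq\lceil\gamma(m-\mu)\rceil$. Since $M$ is free over $A$ and $A\cap h^jK[[h]]=h^jA$,
it follows that $\varphi^m(M)\subseteq h^jM$. If $u\in R$, then $\varphi^m(u)=z^mu$, hence
$$z^mu\in h^jP+\sum_{i=1}^nD_i(P).$$
The coefficients of the elements of $P$ are polynomials in $s$, so we may substitute for $s$
any element of $k$. This proves i).

For ii), we run the same argument with $\psi$, $\sigma^{-1}$, and
$\gamma=\frac{\eta}{\eta+1}$. In this case the image of the map induced on $Q\otimes_kK$ is
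$f_nQ\otimes_kK$, of dimension $\mu'$, and we have $\psi^m(u)=\nabla^m(u)$ for $u\in R$.
\end{proof}

\section{Proof of Teissier's inequality in positive characteristic}

We first explain how an exponential of $f$ gives a linear map that vanishes on the images of
the $D_i$. Let $I$ be a proper ideal of finite colength in $S$ and let $r\in\Z_{\geq 0}$. We
put
$$\frb=I^{[p]}R+(z^{r+1}),\qquad\overline{B}=S/I^{[p]},\qquad
B=R/\frb=\overline{B}[z]/(z^{r+1}).$$
The derivations $\partial_1,\ldots,\partial_{n-1},z\partial_n$ preserve $\frb$. Suppose that
$E\in B[\lambda]$ has nonzero image $\overline{E}\in\overline{B}[\lambda]$ modulo $z$, and that
\begin{equation}\label{eq_flat}
\partial_i(E)=\lambda f_iE\quad\text{for}\quad i\leq n-1,\qquad
z\partial_n(E)=\lambda zf_nE.
\end{equation}

Consider the operator $T=\partial_1^{p-1}\cdots\partial_{n-1}^{p-1}$ on $\overline{B}$. It
satisfies $T\partial_i=0$ for $i\leq n-1$. Moreover, for every nonzero $y\in\overline{B}$,
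there is $u\in S$ such that $T(uy)\neq 0$. Indeed, we can write a lift of $y$ as
$\sum_{\beta}y_{\beta}^px^{\beta}$, where $\beta$ runs over $\{0,\ldots,p-1\}^{n-1}$, and there
is $\beta$ such that $y_{\beta}^p\notin I^{[p]}$. If $u=\prod_{i<n}x_i^{p-1-\beta_i}$, then
$T(uy)=\pm y_{\beta}^p$.

We put $\lambda=h^{-1}$ and define the $k[[h]]$-linear map
$$L\colon R[[h]]\to\overline{B}((h)),\qquad
L(u)=T\big(\text{the coefficient of $z^r$ in $uE$}\big).$$
We write $\ord$ for the order in $h$ of a Laurent series.

\begin{lem}\label{lem_functional}
With the above notation, the following hold:
\begin{enumerate}
\item[i)] If we take $s=-r$ in \eqref{eq_operators}, then $L\circ D_i=0$ for $1\leq i\leq n$.
\item[ii)] We have $\ord L(u)\geq-\deg(E)$ for all $u\in R[[h]]$, with equality for some
$u\in R$.
\item[iii)] We have $\ord L(z^ru)\geq-\deg(\overline{E})$ for all $u\in R[[h]]$, with
equality for some $u\in R$.
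\end{enumerate}
\end{lem}

\begin{proof}
It follows from \eqref{eq_flat} that $D_i(u)E=h\partial_i(uE)$ for $i\leq n-1$, and that
$D_n(u)E=h(z\partial_n-r)(uE)$. This gives i), since $T\partial_i=0$ and every element in the
image of $z\partial_n-r$ has zero coefficient of $z^r$.

The inequality in ii) is clear. The leading coefficient of $E$ has a nonzero term $yz^i$, with
$y\in\overline{B}$ and $i\leq r$. If $u_0\in S$ is such that $T(u_0y)\neq 0$, then equality
holds for $u=z^{r-i}u_0$. The assertion in iii) follows in the same way from the formula
$L(z^ru)=T(\overline{u}\,\overline{E})$, where $\overline{u}$ is the image of $u$ in
$\overline{B}[[h]]$.
\end{proof}

\begin{prop}\label{prop_degree}
If $f\in\frm^2$ has finite Milnor number $\mu$ and $E$ is as above, then
$$\deg(E)\geq\deg(\overline{E})+
\max\left\{0,\left\lceil\frac{r-\mu}{\theta(f)+1}\right\rceil\right\}.$$
\end{prop}

\begin{proof}
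We first reduce to the case when $\mu(g)$ is finite. Choose $N\geq 2$ such that
$\frm^{N-1}\subseteq\frb\cap\frm J_f$, and a power $q\geq N$ of $p$. Let $g_0$ be the sum of the
terms of degree $<N$ in $g$, and let
$$\widetilde{f}=f-g+g_0+x_1^{q+1}+\ldots+x_{n-1}^{q+1}.$$
Since $\widetilde{f}-f\in\frm^N$, the partial derivatives of $f$ and $\widetilde{f}$ agree
modulo $\frb\cap\frm J_f$. Therefore $E$ satisfies \eqref{eq_flat} also for $\widetilde{f}$, and
$J_{\widetilde{f}}=J_f$ by Nakayama's lemma, so that $\mu$ and $\theta$ do not change. The
$i$-th partial derivative of $\widetilde{f}\vert_H$ is the sum of $x_i^q$ and of a polynomial of
degree $<q$. These derivatives generate an ideal of finite colength in the polynomial ring,
hence also in $S$. After replacing $f$ by $\widetilde{f}$, we may thus assume that $\mu(g)$ is
finite.

Let $j$ be the maximum in the statement, and let $u\in R$ be such that
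$\ord L(z^ru)=-\deg(\overline{E})$. We apply Theorem~\ref{thm_division}i) with $s=-r$ and $m=r$.
By Lemma~\ref{lem_functional}i), we obtain $u'\in R[[h]]$ such that $L(z^ru)=h^jL(u')$. Taking
orders gives $-\deg(\overline{E})\geq j-\deg(E)$.
\end{proof}

For $I=\frn$, $r=p-1$, and $E=E_f$, the proposition says that
\begin{equation}\label{eq_tnu_lower}
\tnu(f)\geq\tnu(g)+
\max\left\{0,\left\lceil\frac{p-1-\mu}{\theta(f)+1}\right\rceil\right\}.
\end{equation}

\begin{rmk}
Equality can occur in \eqref{eq_tnu_lower} in every dimension. Indeed, if
$f=x_1^2+\ldots+x_{n-1}^2+z^d$, where $d\geq 2$ and $p$ does not divide $2d$, then
$\mu=\theta(f)=d-1$, and Example~\ref{eg_diagonal} gives
$\tnu(f)-\tnu(g)=\lfloor(p-1)/d\rfloor=\lceil(p-d)/d\rceil$.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
We choose the coordinates such that $H$ is defined by $z$. It follows from
\eqref{eq_tnu_lower} and \eqref{eq_nu_tnu} that
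$$\nu(f)\geq\min\left\{p-1,\ \nu(g)+\frac{p-1-\min\{\mu,p-1\}}{\theta+1}\right\},$$
which implies \eqref{eq_main_nu}. By \eqref{eq_nu_fpt}, we have $\fpt(f)\geq\nu(f)/(p-1)$ and
$\nu(g)\geq(p-1)\fpt(g)-1$. Therefore \eqref{eq_main_fpt} holds with
$$\epsilon=\frac{1}{p-1}+\frac{1}{\theta+1}\cdot\min\left\{\frac{\mu}{p-1},1\right\}.$$
This is at most $\frac{1}{p-1}\big(1+\frac{\mu}{\theta+1}\big)$. Since $\min\{x,1\}\leq x^{1/n}$
for $x\geq 0$, it follows from \eqref{eq_mu_theta} that each of the two terms is also at most
$(p-1)^{-1/n}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_main}]
Let $c_i=\frac{p-1-\mu_i}{\theta_i+1}$ if $\mu_i<p$, and $c_i=0$ otherwise, so that
$(p-1)\Lambda=c_1+\ldots+c_n$. We apply \eqref{eq_tnu_lower} to those restrictions of $f$ for
which $\mu_i<p$. For the others, we use the fact that $\tnu$ does not increase under
restriction. We obtain
$$\tnu(g)\geq c_1+\ldots+c_{n-1}\qquad\text{and}\qquad\tnu(f)\geq(p-1)\Lambda.$$
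The first assertion now follows from \eqref{eq_nu_tnu} and \eqref{eq_nu_fpt}.

Suppose that $\Lambda\geq 1$. We claim that $zf^{p-1}\notin\frm^{[p]}$. If this is not the case,
then $f^{p-1}$ lies in $\frb=\frn^{[p]}R+(z^{p-1})$. In particular, $\nu(g)\leq p-2$, hence
$\nu(g)=\tnu(g)$. By Lemma~\ref{lem_truncated}, the polynomial
$E=\sum_{i\leq p-2}\lambda^if^i/i!$ satisfies \eqref{eq_flat} modulo $\frb$, and we have
$\deg(\overline{E})=\nu(g)$. Proposition~\ref{prop_degree}, with $r=p-2$, gives
$$p-2\geq\tnu(g)+c_n-\frac{1}{\theta_n+1}>(p-1)\Lambda-1,$$
contradicting $\Lambda\geq 1$. This proves the claim.

The claim implies that $z$ does not divide $f$. The ring $\big(R/(f)\big)[1/z]$ is regular, since
$J_f$ is $\frm$-primary. Under these two conditions, Glassbrenner's criterion
\cite[Theorem~2.3]{Glassbrenner} says that $R/(f)$ is strongly $F$-regular if and only if
$zf^{q-1}\notin\frm^{[q]}$ for some power $q>1$ of $p$. We have shown that this holds for $q=p$.
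\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_test}]
We may again assume that $H$ is defined by $z$. By Krull's intersection theorem, it is enough to
show that if a proper ideal $I$ of finite colength in $S$ contains
$\tau\big(f^{(a+j)/p}\big)\cdot S$, then $g^a\in I^{[p]}$. The assumption on $I$ says that
$f^{a+j}$ lies in $\frb=I^{[p]}R+(z^p)$. If $j=0$, then we conclude by reducing modulo $z$.

If $j\geq 1$, then $E=\sum_{i<a+j}\lambda^if^i/i!$ satisfies \eqref{eq_flat} modulo $\frb$ by
Lemma~\ref{lem_truncated}, and $\overline{E}$ is nonzero since its constant term is $1$.
Proposition~\ref{prop_degree}, with $r=p-1$, gives
$$\deg(\overline{E})\leq\deg(E)-j\leq a-1.$$
The coefficient of $\lambda^a$ in $\overline{E}$, which is the class of $g^a/a!$, is therefore $0$.
\end{proof}

We next give the consequence for multiplier ideals that was mentioned in the Introduction.

\begin{cor}\label{cor_char0}
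Let $f\in\C[x_1,\ldots,x_n]$ define a hypersurface with an isolated singular point at $0$, and let
$\theta$ be the invariant \eqref{eq_theta} at this point. Let $H$ be the hyperplane $(x_n=0)$, and
suppose that $g=f\vert_H\neq 0$. If $c\in\Q_{\geq 0}$ is such that $c+\frac{1}{\theta+1}<1$, then
in a neighborhood of $0$ we have
$$\cJ(g^c)\subseteq\cJ\big(f^{c+\frac{1}{\theta+1}}\big)\cdot\cO_H.$$
\end{cor}

\begin{proof}
Let $d=c+\frac{1}{\theta+1}$ and let $\mu$ be the Milnor number of $f$ at $0$. Choose a rational
number $c'>c$ such that $\cJ(g^{c'})=\cJ(g^c)$ and $c'+\frac{1}{\theta+1}<1$. If the inclusion
fails at $0$, then it fails modulo some power of the maximal ideal.

We choose a model of all the data over a finitely generated $\Z$-subalgebra of $\C$. At the closed
points of a dense open subset of its spectrum, the inclusion still fails at $0$, and the reduction
$f_p$ of $f$ satisfies $\mu(f_p)\leq\mu$ and $\theta(f_p)\leq\theta$ (for the latter, we reduce the
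equations of integral dependence). By \cite[Theorem~6.8]{HY}, we may also assume that at these
points $\cJ(g^{c'})$ and $\cJ(f^d)$ reduce to $\tau(g_p^{c'})$ and $\tau(f_p^d)$, respectively.

Let $a=\lfloor c'p\rfloor$ and $j=\big\lceil\frac{p-1-\mu}{\theta+1}\big\rceil$. If the residue
characteristic $p$ is large enough, then $j\geq 0$ and $d<(a+j)/p<1$. Since test ideals commute
with completion, Theorem~\ref{thm_test} gives at $0$ the inclusions
$$\tau(g_p^{c'})\subseteq\tau(g_p^{a/p})\subseteq\tau\big(f_p^{(a+j)/p}\big)\cdot\cO_H
\subseteq\tau(f_p^d)\cdot\cO_H,$$
a contradiction.
\end{proof}

By taking $c<\lct_0(g)$, we recover the inequality
$\lct_0(f)\geq\min\big\{1,\lct_0(g)+\frac{1}{\theta+1}\big\}$ from \cite{EM}.

We end this section with a bound that has a weaker main term, but whose error term does not
involve $\mu$. It is analogous to the bound for the minimal exponent in terms of $J_f^2$ due to
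Cluckers, Koll\'ar, and Musta\c{t}\u{a} \cite{CKM}.

\begin{prop}\label{prop_small}
If $f\in\frm^2$ has finite Milnor number, then
$$\tnu(f)\geq\tnu(g)+\frac{p-1}{2\theta(f)}-\frac{n}{2}.$$
\end{prop}

\begin{proof}
Consider the map $L$ associated to $I=\frn$, $r=p-1$, and $E=E_f$. In this case we also have
$L\circ\nabla=0$, since $\nabla(u)E_f=h\partial_n(uE_f)$ has zero coefficient of $z^{p-1}$.
Therefore $L(f_iu)=-hL\big(\partial_i(u)\big)$ for all $i\leq n$ and $u\in R$. We make the
convention that $J_f^l=R$ for $l\leq 0$. Since $\partial_i(J_f^{l-1})\subseteq J_f^{l-2}$, it
follows by induction on $l$ that
$$\ord L(u)\geq\frac{l}{2}-\tnu(f)\quad\text{for all}\quad u\in J_f^l.$$
Let $m=\lfloor(p-1)/\theta(f)\rfloor$. We have $z^{p-1}\in\overline{J_f^m}\subseteq J_f^{m-n+1}$
by the Brian\c{c}on-Skoda theorem (see \cite[Chapter~13]{HS}). We deduce from
Lemma~\ref{lem_functional}iii) that $\tnu(f)-\tnu(g)\geq(m-n+1)/2$, which implies the assertion.
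\end{proof}

\section{An upper bound in terms of the smallest polar quotient}

In this section we assume that $f\in\frm^2$ and that both $\mu(f)$ and $\mu'=\mu(g)$ are finite. We
use the operator $\nabla$ in order to undo the multiplication by $z$.

\begin{prop}\label{prop_upper}
With the above notation, we have
$$\tnu(f)\leq\tnu(g)+\frac{p-1+\eta\mu'}{\eta+1}.$$
\end{prop}

\begin{proof}
Consider the map $L$ associated to $I=\frn$, $r=p-1$, and $E=E_f$. By
Lemma~\ref{lem_functional}ii), there is $u\in R$ such that $\ord L(u)=-\tnu(f)$. It follows from
\eqref{eq_falling}, with $s=-r$, and from Lemma~\ref{lem_functional}i) that
\begin{equation}\label{eq_undo}
L\big(z^r\nabla^r(u)\big)=r!\,h^rL(u).
\end{equation}
Note that $r!\neq 0$ in $k$.

Let $j=\max\big\{0,\big\lceil\frac{\eta(r-\mu')}{\eta+1}\big\rceil\big\}$. By
Theorem~\ref{thm_division}ii), applied this time with $s=0$, there are
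$u',u_1,\ldots,u_n\in R[[h]]$ such that
$$\nabla^r(u)=h^ju'+\sum_{i=1}^{n-1}D_i(u_i)+z\nabla(u_n).$$
We multiply by $z^r$ and apply $L$. The terms in the sum are mapped to $0$ because $z$ commutes with
$D_1,\ldots,D_{n-1}$, and the last term is mapped to $0$ because $L$ vanishes on $z^{r+1}R[[h]]$.
Using \eqref{eq_undo}, we get $r!\,h^rL(u)=h^jL(z^ru')$. By Lemma~\ref{lem_functional}iii), this
implies $r-\tnu(f)\geq j-\tnu(g)$. We conclude that
$$\tnu(f)-\tnu(g)\leq r-\frac{\eta(r-\mu')}{\eta+1}=\frac{r+\eta\mu'}{\eta+1},$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_upper}]
If $\nu(g)=p-1$, then $\fpt(g)=1$ by \eqref{eq_nu_fpt}, and there is nothing to prove. Otherwise, we
have $\tnu(g)=\nu(g)\leq p\cdot\fpt(g)$. It follows from \eqref{eq_nu_fpt}, \eqref{eq_nu_tnu}, and
Proposition~\ref{prop_upper} that
$$p\cdot\fpt(f)\leq\tnu(f)+1\leq p\cdot\fpt(g)+\frac{p+\eta(\mu'+1)}{\eta+1}.$$
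Dividing by $p$ gives the inequality in the theorem.
\end{proof}

\end{document}
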